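\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\val}{val}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Edges of the polyhedron of a matroid over a valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fink and Moci characterised matroids over a valuation ring of height one by the edge directions of a polyhedron. We give a short proof of this cryptomorphism, using only Smith normal form and elementary convexity. We also observe that the characterisation is valid exactly when the residue field has more than two elements.
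\end{abstract}

\section{Introduction}

A \emph{matroid over a ring} $R$, in the sense of Fink and Moci \cite{FM}, assigns an $R$-module to each subset of a ground set, where a classical matroid assigns a corank. When $R$ is a valuation ring of height one, the same authors encode such a matroid $M$ in a polyhedron $P(M)$ and determine which polyhedra occur \cite[Theorem~5.3]{FM2}. The decisive condition is that the edges project to roots of type~$A$, as they do for matroids \cite{GGMS} and for valuated matroids \cite{Speyer}. We reprove this result as Theorem~\ref{thm:main}.

The proof passes through two local axioms, (L1) and (L2), on the lengths of truncations of the modules. In Section~\ref{sec:types} we show that matroids over $R$ satisfy them. In Section~\ref{sec:realise} we prove the converse, by applying one bidiagonal change of basis three times. In Section~\ref{sec:P} we use the fact that the truncated lengths compute the support function of $P(M)$. This makes (L1) and (L2) a restatement of the edge condition for edges lying over squares of the unit cube. An extremal argument then shows that there are no other edges.

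The statement in \cite{FM2} needs one correction. It places no condition on the residue field, but its converse half is false for every $R$ whose residue field has two elements (Example~\ref{ex:two}). The underlying obstruction was already found, for discrete valuation rings, in \cite[Proposition~5.4a]{FM}. We prove the forward half for every $R$ and the converse for all the remaining $R$, discrete or not. So each half is proved for all the rings for which it is true.

\subsection{Comparison with earlier proofs}
The proof in \cite{FM2} obtains the local axioms by adapting the computations with generators in \cite[Propositions 5.2 and~5.4]{FM}, and translates them into a second axiom system. Its forward half continues through Pl\"ucker relations on three and four elements to an exchange lemma adapted from \cite[Proposition~5.6]{FM}. Its converse half analyses the three- and four-dimensional faces of the polyhedron. The exchange lemma could be approached through the local exchange theorems of discrete convex analysis (see \cite{MurotaBook,MurotaSurvey}), but these also take such Pl\"ucker relations as input. We use no exchange property and no relation on more than two elements, and we quote no result about matroids.

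Several ideas are borrowed. The axioms (L1) and (L2) are those of \cite[\S5]{FM} and \cite[Lemma~2.3]{FM2}, and our proof of their necessity is a variant of the one in \cite{FM2}. Interlacing of invariant factors is classical \cite{Thompson}. An explicit vector like that of Lemma~\ref{lem:one} occurs in \cite[Proposition~5.2]{FM}, and the use of a third residue to lift a tropical relation occurs in the proof of \cite[Proposition~5.4]{FM}. Passing to the Legendre transform is standard in \cite{MurotaBook}, and a two-dimensional face through a forbidden edge is considered in \cite[Lemma~6.5]{FM2}. The savings come from the recursion of Section~\ref{sec:realise} and from Lemmas \ref{lem:short} and~\ref{lem:long}.

\subsection{Conventions}\label{ssec:conv}
Throughout, $R$ is a valuation ring of height one, with maximal ideal $\m$, fraction field $K$ and valuation $\val:K\to\R\cup\{\infty\}$. For $\ell\in\val(R)$ let $I_\ell=\{r\in R:\val r\ge\ell\}$, so that $I_\infty=0$. As in \cite{FM2}, all modules are finitely presented, $0\in\N$, and $\min\emptyset=\infty$. The ground set $E$ is finite, and $e_A\in\R^E$ is the indicator vector of $A\subseteq E$. We write $Ab$ and $Abc$ for $A\cup\{b\}$ and $A\cup\{b,c\}$, when $b$ and $c$ are distinct and not in~$A$.

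We use the following standard fact about a polyhedron $P$ of dimension at least two and the midpoint $q$ of a bounded edge $F$:
\begin{equation}\label{eq:tangent}
\cone(P-q)=\sum_{G}\cone(G-q),
\end{equation}
where $G$ runs over the two-dimensional faces containing $F$. Modulo the direction of $F$, this says that a pointed cone is the sum of its extreme rays.

\section{Types of modules and the local axioms}\label{sec:types}

\begin{definition}[\cite{FM}]
A \emph{matroid over $R$} on $E$ is a collection of $R$-modules $M(A)$, $A\subseteq E$, taken up to isomorphism, with the following property.
\begin{itemize}
\item[(M)] Given $A\subseteq E$ and $b,c\in E$, one can find $x,y\in M(A)$ such that the quotients of $M(A)$ by $\langle x\rangle$, $\langle y\rangle$ and $\langle x,y\rangle$ are isomorphic to $M(A\cup\{b\})$, $M(A\cup\{c\})$ and $M(A\cup\{b,c\})$ respectively.
\end{itemize}
\end{definition}

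A \emph{type} is a sequence $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ in $\val(R)$ which is eventually zero. Its terms are its \emph{parts}. By Smith normal form, each module is isomorphic to $N_\lambda=\bigoplus_jR/I_{\lambda_j}$ for a unique type $\lambda$. The invariants $t_i$ of \cite[\S2]{FM2} are the tail sums
\[t_i(\lambda)=\sum_{j>i}\lambda_j\qquad(i\in\N).\]
Row and column operations preserve the ideal of maximal minors. Hence $t_0(\lambda)$ is the least valuation of an $m\times m$ minor in any presentation of $N_\lambda$ on $m$ generators.

For real $\ell\ge0$ put
\begin{equation}\label{eq:g}
g_\ell(\lambda)=\sum_j\min(\lambda_j,\ell)=\min_{i\in\N}\big(t_i(\lambda)+i\ell\big),
\end{equation}
and for $\ell>0$ put $d_\ell(\lambda)=\#\{j:\lambda_j\ge\ell\}$. Then $g_\ell$ is finite and continuous in $\ell$, with left derivative $d_\ell$. The minimum in \eqref{eq:g} is attained at $i=d_\ell(\lambda)$, and nowhere else if $\ell$ is not a part of $\lambda$.

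A \emph{family} on $E$ is any collection $M$ of modules $M(A)$, $A\subseteq E$, up to isomorphism. We write $\lambda(A)$ for the type of $M(A)$, and $t_i(A)$, $g_\ell(A)$, $d_\ell(A)$ for its invariants. Once $A,b,c$ are fixed, we set
\[\delta_\ell=g_\ell(A)+g_\ell(Abc)-g_\ell(Ab)-g_\ell(Ac).\]

\begin{proposition}\label{prop:local}
Every matroid over $R$ satisfies the following, for all $A,b,c$ and all real $\ell>0$:
\begin{itemize}
\item[(L1)] $d_\ell(A)-d_\ell(Ab)\in\{0,1\}$;
\item[(L2)] $\delta_\ell\ge0$, with equality if $d_\ell(Ab)\ne d_\ell(Ac)$.
\end{itemize}
If $|R/\m|>2$, every family satisfying \textup{(L1)} and \textup{(L2)} is a matroid over $R$.
\end{proposition}

Since $g_\ell$ is continuous and $d_\ell$ is constant on a left neighbourhood of each point, these axioms hold for all $\ell$ as soon as they hold for all but finitely many. Also, $d_\ell(\lambda)\ge j$ if and only if $\lambda_j\ge\ell$, so (L1) is equivalent to the \emph{interlacing} inequalities
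\[\lambda_j(A)\ge\lambda_j(Ab)\ge\lambda_{j+1}(A)\qquad(j\ge1).\]

\begin{proof}[Proof of Proposition~\ref{prop:local}, necessity]
We may assume that every real number is a value. Indeed, the Gauss valuation $\sum c_sT^s\mapsto\min_s(\val c_s+s)$ on finite sums with real exponents gives a larger valuation ring with this property, and base change preserves types and axiom~(M).

For $w\in N=N_\lambda$, let $o_\ell(w)$ be the least valuation of an element of $R$ annihilating $w$ in $N/I_\ell N$. If $w$ has coordinates $w_j\in R$, then
\[o_\ell(w)=\max\Big\{0,\ \max_j\big(\min(\lambda_j,\ell)-\val w_j\big)\Big\}.\]
This function of $\ell$ is continuous and piecewise linear, with slopes $0$ and~$1$. The module $N/(I_\ell N+\langle w\rangle)$ is presented by a diagonal matrix with the column $w$ appended. Its maximal minors have valuations $g_\ell(N)$ and $g_\ell(N)-\min(\lambda_j,\ell)+\val w_j$. Therefore
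\begin{equation}\label{eq:order}
g_\ell(N)-g_\ell(N/\langle w\rangle)=o_\ell(w).
\end{equation}
Taking left derivatives gives (L1).

Now take $x,y\in N=M(A)$ as in (M), and let $\bar y$ be the image of $y$ in $N/\langle x\rangle$. By \eqref{eq:order}, $\delta_\ell=o_\ell(y)-o_\ell(\bar y)\ge0$. If $\delta_\ell>0$, there are $r,s\in R$ with $sy\equiv rx\not\equiv0$ modulo $I_\ell N$. By continuity of $o_\ell(sy)$, the same is true modulo $I_{\ell'}N$ for all $\ell'\le\ell$ close to $\ell$. For these $\ell'$,
\[o_{\ell'}(x)-\val r=o_{\ell'}(rx)=o_{\ell'}(sy)=o_{\ell'}(y)-\val s.\]
Taking left derivatives and using \eqref{eq:order} gives $d_\ell(Ab)=d_\ell(Ac)$.
\end{proof}

\section{Realising two elements}\label{sec:realise}

This section proves the converse in Proposition~\ref{prop:local}. We begin with a single element. Let $u_1,\dots,u_m$ be the standard basis of $R^m$.

\begin{lemma}\label{lem:one}
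Let $\lambda,\mu$ be types with $\lambda_j\ge\mu_j$ for all $j$ and $\lambda_{m+1}=0$. Suppose that $\alpha_1,\dots,\alpha_m\in R$ satisfy $\val\alpha_j+\lambda_{j+1}=\mu_j$, and define $x\in R^m$ by $x_j=\alpha_j\alpha_{j+1}\cdots\alpha_m$. Then the automorphism
\[\varphi(w)=(w_1-\alpha_1w_2,\ \dots,\ w_{m-1}-\alpha_{m-1}w_m,\ w_m)\]
of $R^m$ induces an isomorphism $N_\lambda/\langle x\rangle\cong N_\mu$.
\end{lemma}

Such $\alpha_j$ exist whenever $\mu$ interlaces $\lambda$. If $\lambda_{j+1}=\infty$, then $\alpha_j$ is arbitrary.

\begin{proof}
The image $U$ of $Rx+\bigoplus_jI_{\lambda_j}u_j$ under $\varphi$ is the sum of $R\varphi(x)=I_{\mu_m}u_m$ and the modules $I_{\lambda_j}(u_j-\alpha_{j-1}u_{j-1})$, where the second term is omitted for $j=1$. We have $I_{\lambda_j}\subseteq I_{\mu_j}$ and $\alpha_{j-1}I_{\lambda_j}=I_{\mu_{j-1}}$. It follows that $U\subseteq\bigoplus_jI_{\mu_j}u_j$, and that if $U$ contains $I_{\mu_j}u_j$ with $j>1$, then it contains $I_{\mu_{j-1}}u_{j-1}$. By descending induction, $U=\bigoplus_jI_{\mu_j}u_j$.
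\end{proof}

Now fix a family satisfying (L1) and (L2), and let $\lambda,\mu,\nu,\kappa$ be its types at $A$, $Ab$, $Ac$, $Abc$. The next lemma is the three-term relation (D2$'$) of \cite{FM2}.

\begin{lemma}\label{lem:three}
Suppose that $j\ge1$ and $\lambda_{j+1}<\infty$, and put
\[\theta_j=\kappa_j+t_j(\lambda)+t_j(\kappa)-t_j(\mu)-t_j(\nu).\]
Then the minimum of $\mu_j,\nu_j,\theta_j$ is attained at least twice.
\end{lemma}

\begin{proof}
By interlacing, the four tail sums are finite. If $\kappa_j=\infty$, then $\mu_j=\nu_j=\theta_j=\infty$. So assume $\kappa_j<\infty$ and, by symmetry, $\mu_j\le\nu_j$. Let $\ell$ be real with $\max(\lambda_{j+1},\kappa_j)\le\ell\le\nu_j$. In all four types, the parts of index less than $j$ are at least $\ell$, and those of index greater than $j$ are at most $\ell$. Also $\lambda_j\ge\nu_j\ge\ell\ge\kappa_j$. Hence
\[\delta_\ell=\theta_j-\min(\mu_j,\ell).\]
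Taking $\ell=\mu_j$, or $\ell\to\infty$ if $\mu_j=\infty$, we get $\theta_j\ge\mu_j$ from (L2) and $\delta_0=0$. If $\mu_j<\nu_j$, take $\ell$ strictly between them. Then $d_\ell(\mu)=j-1$ and $d_\ell(\nu)=j$, so (L2) gives $\theta_j=\mu_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}, sufficiency]
The cases of (M) in which $b=c$, or $b$ or $c$ lies in $A$, follow from Lemma~\ref{lem:one}. In the remaining case, keep the notation above and choose $m$ with $\lambda_m=0$. We will find $\alpha_j,\beta_j,\gamma_j\in R$ for $1\le j\le m$ with
\begin{equation}\label{eq:vals}
\val\alpha_j+\lambda_{j+1}=\mu_j,\qquad
\val\beta_j+\lambda_{j+1}=\nu_j,\qquad
\val\gamma_j+\mu_{j+1}=\kappa_j,
\end{equation}
such that $\alpha_m=\beta_m=\gamma_m=1$ and the products $x_j=\alpha_j\cdots\alpha_m$, $y_j=\beta_j\cdots\beta_m$, $z_j=\gamma_j\cdots\gamma_m$ satisfy
\begin{equation}\label{eq:rec}
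\beta_jy_{j+1}-\alpha_jy_{j+1}=\gamma_jz_{j+1}\qquad(1\le j<m).
\end{equation}
Equation \eqref{eq:rec} says that $\varphi(y)=z$. So three applications of Lemma~\ref{lem:one} will give
\[N_\lambda/\langle x\rangle\cong N_\mu,\qquad N_\lambda/\langle y\rangle\cong N_\nu,\qquad N_\lambda/\langle x,y\rangle\cong N_\mu/\langle z\rangle\cong N_\kappa,\]
which is (M).

Let $r$ be the number of infinite parts of $\lambda$, so that $r<m$. If $r\ge1$, we may assume $\nu_r\le\mu_r$ by exchanging $b$ and $c$. We make the choices in decreasing order of $j$, from $j=m-1$ to $j=1$.

\emph{The case $j\ge r$.} Here $\lambda_{j+1}<\infty$. Put $\sigma=t_j(\nu)-t_j(\lambda)$. Summing \eqref{eq:vals} over the indices greater than $j$ gives the finite values
\[\val y_{j+1}=\sigma+\lambda_{j+1},\qquad \val z_{j+1}=t_j(\kappa)-t_j(\mu)+\mu_{j+1}.\]
So \eqref{eq:vals} at $j$ asks that $\alpha_jy_{j+1}$, $\beta_jy_{j+1}$ and $\gamma_jz_{j+1}$ have valuations $\sigma+\mu_j$, $\sigma+\nu_j$ and $\sigma+\theta_j$. By Lemma~\ref{lem:three}, the least of these occurs at least twice.

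It follows that there are $X,Y,Z\in K$ with these valuations and $Y-X=Z$. If the three valuations are not all equal, choose the element of greatest valuation and one other freely, and solve for the third. If they are all equal, choose $X$ freely and take $Y=\omega X$, where $\omega$ and $\omega-1$ are both units. This is our only use of $|R/\m|>2$. Now set $\alpha_j=X/y_{j+1}$, $\beta_j=Y/y_{j+1}$ and $\gamma_j=Z/z_{j+1}$. These satisfy \eqref{eq:vals} and \eqref{eq:rec}, and they lie in $R$ by interlacing.

\emph{The case $j<r$.} Here $\lambda_{j+1}=\mu_j=\nu_j=\infty$, so \eqref{eq:vals} places no condition on $\alpha_j$ and $\beta_j$. We maintain the property that $z_{j+1}=qy_{j+1}$ for some $q\in R$. It holds for $j+1=r$, because $\nu_r\le\mu_r$ means that $\beta_r$ divides $\beta_r-\alpha_r$. Choose any $\gamma_j$ satisfying \eqref{eq:vals}, and set $\beta_j=1$ and $\alpha_j=1-q\gamma_j$. Then \eqref{eq:rec} holds, and $z_j=q\gamma_jy_j$.
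\end{proof}

\section{The polyhedron and its edges}\label{sec:P}

\subsection{Definition and characterisation}
We use coordinates $(x,i,y)$ on $\R^E\times\R\times\R$, and let $\pi(x,i,y)=(x,i)$. Given a family $M$, write $v_{A,i}=(e_A,i,t_i(A))$ whenever $t_i(A)<\infty$. Following \cite{FM2}, define
\[P(M)=\conv\{v_{A,i}\}+\cone\{(\underline0,0,1)\}.\]
A \emph{root} is a difference of two elements, possibly equal, of the set
\[\{(e_a,0):a\in E\}\cup\{(\underline0,0),(\underline0,1)\}.\]
An edge of a polyhedron is \emph{good} if $\pi$ sends one of its direction vectors to a root. Consider the following conditions on a polyhedron $P\subseteq\R^E\times\R^2$.
\begin{itemize}
\item[(i)] Its recession cone is $\cone\{(\underline0,1,0),(\underline0,0,1)\}$.
\item[(ii)] It contains $Q=[0,1]^E\times[m,\infty)\times[0,\infty)$ for some $m$.
\item[(iii)] Its vertices belong to $\{0,1\}^E\times\N\times\val(R)$.
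\item[(iv)] $\min\{y:(e_A,i,y)\in P\}\in\val(R)$ for all $A\subseteq E$ and $i\in\N$.
\item[(v)] All its edges are good.
\end{itemize}

\begin{theorem}\label{thm:main}
If $M$ is a matroid over $R$, then $P(M)$ satisfies \textup{(i)--(v)}. Conversely, if $|R/\m|>2$, then every polyhedron satisfying \textup{(i)--(v)} is $P(M)$ for a unique matroid $M$ over $R$.
\end{theorem}

The first four conditions say only that $P$ comes from a family.

\begin{lemma}\label{lem:family}
The map $M\mapsto P(M)$ is a bijection from families on $E$ to polyhedra satisfying \textup{(i)--(iv)}.
\end{lemma}

\begin{proof}
In a family, each sequence $(t_i(A))_i$ is convex, nonincreasing, and zero from some $m$ on. Therefore $P(M)$ is the sum of $\conv\{v_{A,i}:i\le m\}$ and the cone in (i), and the minimum in (iv) equals $t_i(A)$. This gives (i)--(iv) and injectivity.

Conversely, given $P$, call the minimum in (iv) $t_i(A)$. By (i) and (iii), $P$ lies in $\{y\ge0\}$. So $(t_i(A))_i$ is convex, nonincreasing by (i), and eventually zero by (ii). It is thus the sequence of tail sums of a type, whose $j$th part is $t_{j-1}(A)-t_j(A)$, read as $\infty$ when $t_{j-1}(A)=\infty$. Let $M$ be the family with these types. Every $v_{A,i}$ lies in $P$, and every vertex of $P$ is some $v_{A,i}$. The recession cones agree, so $P=P(M)$.
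\end{proof}

\subsection{Edges of width at most two}
Let $M$ be any family. The unbounded edges of $P(M)$ are parallel to extreme rays of the recession cone, so they are good. A bounded edge has the form $[v_{A,i},v_{B,j}]$, and we call $|A\triangle B|$ its \emph{width}. Edges of width zero are good. An edge of positive width is good exactly when $\pi(v_{B,j}-v_{A,i})$ is one of
\begin{equation}\label{eq:roots}
\pm(e_a,0),\quad\pm(e_a,-1)\quad\text{(width one)},\qquad (e_a-e_b,0)\quad\text{(width two)}.
\end{equation}

\begin{lemma}\label{lem:short}
A family $M$ satisfies \textup{(L1)} and \textup{(L2)} if and only if all edges of $P(M)$ of width at most two are good.
\end{lemma}

\begin{proof}
By (i), the bounded faces of $P(M)$ are the sets of minimisers of the functionals $p\cdot x+\ell i+y$ with $p\in\R^E$ and $\ell>0$. By \eqref{eq:g}, the minimum of this functional over the points $v_{S,i}$ with $S$ fixed is $g_\ell(S)+p\cdot e_S$. Call two distinct sets \emph{$\ell$-adjacent} if, for some $p$, they are the only minimisers of this function of $S$.

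An edge of positive width contains no points $v_{S,i}$ other than its ends. So it equals $[v_{A,d_\ell(A)},v_{B,d_\ell(B)}]$ for some $\ell>0$ and some $\ell$-adjacent pair $A,B$. Conversely, every $\ell$-adjacent pair gives such an edge, provided that $\ell$ is not one of the finitely many parts of the types of $M$.

The sets $A$ and $Ab$ are always $\ell$-adjacent: choose $p_b$ so that they tie, and take the other $p_a$ large and of suitable signs. Two opposite corners of the square $A,Ab,Ac,Abc$ are $\ell$-adjacent exactly when the sum of $g_\ell$ over them is less than the sum over the other two. This is necessary because $e_A+e_{Abc}=e_{Ab}+e_{Ac}$. It is sufficient because we can choose $p_b,p_c$ so that each pair of opposite corners ties, and the other $p_a$ as before.

Comparing with \eqref{eq:roots}, we have three cases.
\begin{itemize}
\item The pair $A,Ab$ always occurs, and its segment is good exactly when $d_\ell(A)-d_\ell(Ab)\in\{0,1\}$.
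\item The pair $A,Abc$ occurs when $\delta_\ell<0$, and its segment is never good.
\item The pair $Ab,Ac$ occurs when $\delta_\ell>0$, and its segment is good exactly when $d_\ell(Ab)=d_\ell(Ac)$.
\end{itemize}
Thus (L1) and (L2) make all these edges good. Conversely, if the edges are good, then (L1) and (L2) hold for all but finitely many $\ell$, and hence for all $\ell$.
\end{proof}

\subsection{Wider edges}

\begin{lemma}\label{lem:long}
Let $M$ be a family. If all edges of $P=P(M)$ of width at most two are good, then $P$ has no edge of greater width.
\end{lemma}

\begin{proof}
Suppose that an edge $[v_{A,i},v_{B,j}]$ has width $n\ge3$, with $n$ as small as possible. Fixing the coordinates of $x$ outside $A\triangle B$ gives a face of $P$ containing this edge, and that face is the polyhedron of a family on $A\triangle B$. So we may assume that $|E|=n$ and $B=E\setminus A$. All edges of width less than $n$ are good. Among the edges $[v_{A,i},v_{B,j}]$, choose $F$ with $i+j$ greatest.

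Let $\rho(x,i,y)=x$, so that $\rho(F)$ is a long diagonal of the cube. Call a two-dimensional face $G\supset F$ \emph{upright} if $\rho(G)=\rho(F)$, and \emph{transverse} otherwise. Transverse faces exist by \eqref{eq:tangent}, since $\rho(P)$ is the whole cube.

\emph{Transverse faces.} If $G$ is transverse, then $\rho$ is injective on $G$, and $\rho(G)$ is a polygon with vertices in $\{0,1\}^E$ having $\rho(F)$ as a side. The plane through $e_A$, $e_B$ and a third vertex $e_C$ contains only one further vertex of the cube, namely $e_{E\setminus C}$. That vertex lies on the other side of $\rho(F)$. So $G$ is a triangle. Its other two edges have positive widths adding up to $n$. Hence both are good, and at least one has width two.

Consider the linear functionals
\[h_0=i,\qquad h_1=i+\sum_{a\in E}x_a.\]
By \eqref{eq:roots}, both are constant on a good edge of width two, and one of them is constant on any given good edge of width one. A functional that is constant on two sides of a triangle is constant on the triangle. So some $h\in\{h_0,h_1\}$ is constant on one transverse face, and therefore on $F$. This $h$ is then constant on \emph{every} transverse face, since each has $F$ and a good edge of width two among its sides.

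\emph{Upright faces.} The functional $h$ is unbounded above on $P$. By \eqref{eq:tangent}, it exceeds $h(F)$ somewhere on a two-dimensional face $G\supset F$, which must be upright. The fibres of $\rho$ in the plane of $G$ are parallel lines, and $G$ lies on one side of $F$. So $G\subseteq F+\R_{\ge0}u$ for some $u=(\underline0,\alpha,\beta)$ parallel to these lines, and $\alpha=h(u)>0$.

If $G$ is bounded, it is the convex hull of its fibres over $e_A$ and $e_B$. The far ends of these two fibres span an edge with a greater value of $i+j$, contrary to the choice of $F$.

If $G$ is unbounded, it contains the ray from the midpoint of $F$ in direction $u$. It therefore contains a point with $x=(\frac12,\dots,\frac12)$, $i>m$ and $y\ge0$, where $m$ is as in (ii). This point is in the relative interior either of $Q$ or of its facet $Q\cap\{y=0\}$. Since $G$ is a face of $P\supseteq Q$, it contains that facet. So $\dim G\ge n+1$, which is again a contradiction.
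\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas \ref{lem:family}, \ref{lem:short} and~\ref{lem:long}, the map $M\mapsto P(M)$ is a bijection from the families satisfying (L1) and (L2) to the polyhedra satisfying (i)--(v). Now apply Proposition~\ref{prop:local}.
\end{proof}

\subsection{The residue field of order two}
The hypothesis in the converse cannot be removed. The following is an instance of the obstruction treated in \cite[Proposition~5.4a and Example~5.4b]{FM}.

\begin{example}\label{ex:two}
Suppose $|R/\m|=2$. Choose a nonzero $q\in\m$, and scale the valuation so that $\val q=1$. On $E=\{b,c\}$ take the family
\[M(\emptyset)=R/(q^3)\oplus R/(q),\qquad M(b)=M(c)=R/(q^2),\qquad M(bc)=R/(q).\]
The types interlace, $d_\ell(b)=d_\ell(c)$, and $\delta_\ell$ equals $\ell$, $2-\ell$, $\ell-2$, $1$ on the intervals $[0,1]$, $[1,2]$, $[2,3]$, $[3,\infty)$ respectively. So (L1) and (L2) hold, and $P(M)$ satisfies (i)--(v).

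Let $N=M(\emptyset)$, and suppose that $N/\langle x\rangle\cong R/(q^2)$ with $x=(x_1,x_2)$. If $x_1$ were a unit, the quotient would be $R/(q)$. If neither coordinate were a unit, the quotient would not be cyclic. So we may scale $x$ to $(x_1,1)$. Then $N/\langle x\rangle\cong R/(q^3,qx_1)$, which forces $\val x_1=1$. Likewise, any $y$ with $N/\langle y\rangle\cong R/(q^2)$ can be scaled to $(y_1,1)$ with $\val y_1=1$. There is only one nonzero residue, so $\val(y_1-x_1)>1$, and
\[N/\langle x,y\rangle\cong R/(q^2,y_1-x_1)\not\cong R/(q).\]
Thus $M$ is not a matroid over $R$. By Lemma~\ref{lem:family}, $P(M)$ is not the polyhedron of any matroid over $R$.
\end{example}

\begin{remark}
For every $R$, the Gauss valuation $\sum c_kT^k\mapsto\min_k\val c_k$ on $K(T)$ has a valuation ring $R'\supseteq R$ with the same values and an infinite residue field. So even when $|R/\m|=2$, Theorem~\ref{thm:main} shows that the polyhedra satisfying (i)--(v) are exactly those of the matroids over~$R'$.
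\end{remark}

\begin{thebibliography}{9}
\bibitem{FM} A.~Fink and L.~Moci, \emph{Matroids over a ring}, J. Eur. Math. Soc. \textbf{18} (2016), 681--731; arXiv:1209.6571.

\bibitem{FM2} A.~Fink and L.~Moci, \emph{Polyhedra and parameter spaces for matroids over valuation rings}, arXiv:1707.01026. Statements and numbering refer to the version of July 2017.

\bibitem{GGMS} I.~M.~Gelfand, R.~M.~Goresky, R.~D.~MacPherson and V.~V.~Serganova, \emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv. Math. \textbf{63} (1987), 301--316.

\bibitem{MurotaBook} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.

\bibitem{MurotaSurvey} K.~Murota, \emph{Exchange properties of M$^\natural$-concave set functions and valuated matroids}, arXiv:2105.14228.

\bibitem{Speyer} D.~E.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008), 1527--1558.

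\bibitem{Thompson} R.~C.~Thompson, \emph{Interlacing inequalities for invariant factors}, Linear Algebra Appl. \textbf{24} (1979), 1--31.
\end{thebibliography}

\end{document}
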